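\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\bfseries\centering}{\thesection.}{.25em}{}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bmat}[4]{\begin{bmatrix} #1 & #2\\[0.5ex] #3 & #4\end{bmatrix}}

\title{Spectral enclosures for block operator matrices\\ via the Cayley transform}
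\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the spectral enclosures of Giribet, Langer,
Mart\'{\i}nez Per\'{\i}a, Philipp and Trunk for $2\times2$ block operator matrices that
are self-adjoint in a Krein space. The norm enclosure follows from one matrix identity
and a Neumann series, and its Gershgorin-type form from one scalar inequality.
The argument also yields the optimal form of the accompanying resolvent estimate.
\end{abstract}

% ===================================================================
\section{Introduction}
% ===================================================================

\noindent
Let $A$ and $D$ be self-adjoint operators, not necessarily bounded, in complex Hilbert
spaces $\cH_+$ and $\cH_-$, and let $B:\cH_-\to\cH_+$ be bounded. This note is concerned
with the operator
\begin{equation}\label{e:S}
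  S=\bmat{A}{B}{-B^*}{D},\qquad \dom S=\dom A\oplus\dom D,
\end{equation}
in $\cH=\cH_+\oplus\cH_-$. Matrices of this kind arise from indefinite Sturm--Liouville
problems \cite{BPT13,P23} and from frames in Krein spaces \cite{GLMPT}. They are
self-adjoint for the indefinite inner product given by $I\oplus(-I)$, but they may have
non-real spectrum, and one would like to locate it using the entries alone.

Bounds of this type can be found in \cite{AMT10,LS17} and in the book \cite{T08}; for
Gershgorin theorems for operator matrices without symmetry see \cite{RT18}. By
\cite[Theorem~3.5]{BPT13}, a non-real spectral point of $S$ has distance at most $\|B\|$
from each of $\sigma(A)$ and $\sigma(D)$. The main theorem of Giribet, Langer,
Mart\'{\i}nez Per\'{\i}a, Philipp and Trunk \cite[Theorem~4.3]{GLMPT} sharpens this to
\begin{equation}\label{e:encl}
  \sigma(S)\setminus\R\subseteq\bigl\{\la\in\C\setminus\R:
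  \|(A-\la)^{-1}B\|\ge1\ \text{ and }\ \|(D-\la)^{-1}B^*\|\ge1\bigr\}.
\end{equation}
It also states that, if one of the two norms equals $\tau<1$, then
\begin{equation}\label{e:old}
  \|(S-\la)^{-1}\|\le\frac{1+\tau+\tau^2}{|\Im\la|\,(1-\tau^2)}\,.
\end{equation}
The same authors turn \eqref{e:encl} into enclosures by unions of discs, whose radii
depend on a weight function \cite[Theorems~4.1 and 4.8]{GLMPT}. Philipp
\cite[Theorem~4.1]{P23} extended \eqref{e:encl} and \eqref{e:old} to relatively
bounded~$B$. A recent account of the related perturbation theory is given in~\cite{BPT26}.

The two proofs of \eqref{e:encl} and \eqref{e:old} known to us, in \cite{GLMPT} and
\cite{P23}, have the same structure. A Schur complement is shown to be invertible by
locating its numerical range. The resolvent of $S$ is then written as a product of three
operator matrices, and the factors are estimated. The passage to discs in
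\cite[Lemma~4.6 and Proposition~4.7]{GLMPT} is a separate and longer argument. It uses the
perturbed weights $f(t)|t-\la|^{1+1/n}$, a rate of convergence as $n\to\infty$, and a case
distinction for a sequence of minimizers.

Here both steps are replaced. We multiply the first row of $S-\la$ by the Cayley transform
of $A$ and the second row by $-1$. This unitary operation produces a self-adjoint operator,
plus $i\Im\la$, plus a remainder of norm $|\Im\la|\,\|(A-\la)^{-1}B\|$. The Neumann series
then gives \eqref{e:encl} together with
\begin{equation}\label{e:new}
  \|(S-\la)^{-1}\|\le\frac{1}{|\Im\la|\,(1-\tau)}\,;
\end{equation}
see Theorem~\ref{t:norm}. This implies \eqref{e:old} and is attained for every non-real
$\la$ and every $\tau\in[0,1)$. The discs are obtained by integrating a single pointwise
inequality against a spectral measure; see Proposition~\ref{p:discs}. Finally,
Section~\ref{s:rel} shows that the same matrix identity covers the relatively bounded case.

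The enclosures themselves, and the equivalence in Proposition~\ref{p:discs}, are due to
\cite{GLMPT}. Multiplying an operator by an isomorphism in order to make it coercive is a
familiar device, known in the theory of partial differential equations as
$\mathtt T$-coercivity; see, e.g., \cite{CC13}. Our contribution consists of the particular
identity \eqref{e:key}, the resulting bound \eqref{e:new}, and the short passage to discs.

% ===================================================================
\section{Preliminaries}
% ===================================================================

\noindent
We write $\cB_r(t)=\{z\in\C:|z-t|\le r\}$. An operator is called \emph{invertible} if it
has a bounded, everywhere defined inverse. Section~\ref{s:main} uses only the spectral
theorem, the fact that adding a bounded self-adjoint operator preserves self-adjointness,
and the following standard form of the Neumann series.

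\begin{lem}\label{l:neumann}
Let $H$ be self-adjoint, let $\eta\in\R$, and let $V$ be bounded with $\|V\|<|\eta|$.
Then $H+i\eta+V$ is invertible, and its inverse has norm at most $(|\eta|-\|V\|)^{-1}$.
\end{lem}

\begin{proof}
Use $H+i\eta+V=\bigl(I+V(H+i\eta)^{-1}\bigr)(H+i\eta)$ and
$\|(H+i\eta)^{-1}\|\le|\eta|^{-1}$.
\end{proof}

For $\la\in\C\setminus\R$, the \emph{Cayley transform}
\begin{equation}\label{e:cayley}
  U=(A-\ol\la)(A-\la)^{-1}=I+2i\,(\Im\la)\,(A-\la)^{-1}
\end{equation}
is unitary, because $|t-\ol\la|=|t-\la|$ for real $t$.

Let $E$ be the spectral measure of $A$. Following \cite{GLMPT}, we denote the support of
$B^*E(\cdot)B$ by $\sigma_B(A)$. This closed subset of $\sigma(A)$ is the complement of the
largest open set $\Omega\subseteq\R$ with $E(\Omega)B=0$. The set $\sigma_{B^*}(D)$ is
defined in the same way. For $y\in\cH_-$ the measure $\nu_y=\|E(\cdot)By\|^2$ has total mass
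$\|By\|^2$, and for bounded Borel functions $\varphi$ on $\sigma(A)$ we have
\begin{equation}\label{e:spectral}
  \|\varphi(A)By\|^2=\int_{\sigma_B(A)}|\varphi|^2\,\mathrm d\nu_y .
\end{equation}

% ===================================================================
\section{Gershgorin-type enclosure and resolvent estimate}\label{s:main}
% ===================================================================

\noindent
Throughout this section $S$ is the operator \eqref{e:S}. By a \emph{weight} on a closed set
$M\subseteq\R$ we mean a bounded continuous function $f:M\to(0,\infty)$. We begin with the
geometric form of the enclosure.

\begin{thm}\label{t:gersh}
For all weights $f$ on $\sigma(A)$ and $g$ on $\sigma(D)$,
\[
  \sigma(S)\setminus\R\subseteq
  \Biggl(\bigcup_{t\in\sigma_B(A)}\cB_{\|f(A)B\|/f(t)}(t)\Biggr)\cap
  \Biggl(\bigcup_{s\in\sigma_{B^*}(D)}\cB_{\|g(D)B^*\|/g(s)}(s)\Biggr).
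\]
\end{thm}

\begin{rem}
This contains \cite[Theorem~4.8]{GLMPT}, and hence \cite[Theorem~4.1]{GLMPT}, where the
unions run over all of $\sigma(A)$ and $\sigma(D)$. The weights in those theorems are also
required to satisfy $\inf_{|t|\ge1}|t|f(t)>0$, a condition that our proof does not use.
\end{rem}

As in \cite{GLMPT}, Theorem~\ref{t:gersh} is deduced from a statement about norms.

\begin{thm}\label{t:norm}
Let $\la\in\C\setminus\R$, and let $\tau$ be either of the numbers $\|(A-\la)^{-1}B\|$ and
$\|(D-\la)^{-1}B^*\|$. If $\tau<1$, then $\la\in\rho(S)$ and
\[
  \|(S-\la)^{-1}\|\le\frac{1}{|\Im\la|\,(1-\tau)}\,.
\]
In particular, the inclusion \eqref{e:encl} holds.
\end{thm}

Since $(1-\tau)^{-1}=(1+\tau)/(1-\tau^2)$, the estimate \eqref{e:old} follows, so the
theorem contains all of \cite[Theorem~4.3]{GLMPT}. The next example shows that no smaller
bound in terms of $\la$ and $\tau$ is possible.

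\begin{ex}
Given $\la\in\C\setminus\R$ and $\tau\in[0,1)$, take $\cH_\pm=\C$, $A=D=\Re\la$ and
$B=\tau|\Im\la|$. Both norms in Theorem~\ref{t:norm} equal $\tau$. The matrix $S$ is normal
with eigenvalues $\Re\la\pm i\tau|\Im\la|$, and therefore
$\|(S-\la)^{-1}\|^{-1}=|\Im\la|\,(1-\tau)$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{t:norm}]
Interchanging $\cH_+$ and $\cH_-$ replaces $(A,B,D)$ by $(D,-B^*,A)$, so we may assume that
$\tau=\|T\|$, where $T=(A-\la)^{-1}B$. Write $\la=\mu+i\eta$ with real $\mu,\eta$.
The unitary operator $U$ in \eqref{e:cayley} satisfies $U(A-\la)=A-\ol\la$ and
$UB=B+2i\eta T$. Hence, on $\dom S$,
\begin{equation}\label{e:key}
  \bmat{U}{0}{0}{-I}(S-\la)
  =\bmat{A-\ol\la}{B+2i\eta T}{B^*}{\la-D}
  =H+i\eta+V,
\end{equation}
where
\[
  H=\bmat{A-\mu}{B+i\eta T}{B^*-i\eta T^*}{\mu-D},\qquad
  V=i\eta\bmat{0}{T}{T^*}{0}.
\]
The operator $H$ is self-adjoint on $\dom S$, since its diagonal part is self-adjoint and
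its off-diagonal part is bounded and self-adjoint. Moreover, $\|V\|=|\eta|\tau<|\eta|$.
By Lemma~\ref{l:neumann}, the right-hand side of \eqref{e:key} has an inverse of norm at
most $(|\eta|-|\eta|\tau)^{-1}$. As $U\oplus(-I)$ is unitary, the same is true of $S-\la$.
\end{proof}

It remains to express the condition $\|(A-\la)^{-1}B\|\ge1$ in terms of discs.

\begin{prop}\label{p:discs}
For $\la\in\C\setminus\R$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\|(A-\la)^{-1}B\|\ge1$;
\item[\rm(b)] for each weight $f$ on $\sigma(A)$ there is $t\in\sigma_B(A)$ with
  $f(t)\,|t-\la|\le\|f(A)B\|$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)\,$\Rightarrow$\,(b). By (a) we have $B\ne0$. Since $f(A)$ is injective, we can rescale
$f$ so that $\|f(A)B\|=1$. Put $w(t)=|t-\la|^{-2}$ and $c=\frac12\|B\|^{-2}$, and suppose
that the assertion fails for $f$, that is, $w<f^2$ on $\sigma_B(A)$.
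The set $K=\{t\in\sigma_B(A):w(t)\ge c\}$ is compact, so there is $q\in(0,1)$ with
$w\le qf^2$ on $K$. On $\sigma_B(A)\setminus K$ we have both $w<f^2$ and $w<c$.
In either case,
\begin{equation}\label{e:scalar}
  w\le qf^2+(1-q)\,c\qquad\text{on }\sigma_B(A).
\end{equation}
For $\|y\|\le1$, integration with respect to $\nu_y$ and \eqref{e:spectral} give
\[
  \|(A-\la)^{-1}By\|^2\le q\,\|f(A)By\|^2+(1-q)\,c\,\|By\|^2\le\frac{1+q}{2}\,.
\]
Thus $\|(A-\la)^{-1}B\|^2\le(1+q)/2<1$, contrary to (a).

(b)\,$\Rightarrow$\,(a). As in \cite{GLMPT}, take $f(t)=|t-\la|^{-1}$. Then
$f(t)|t-\la|=1$ for all $t$, and $\|f(A)B\|=\|(A-\la)^{-1}B\|$ by \eqref{e:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gersh}]
A point $\la\in\sigma(S)\setminus\R$ satisfies both inequalities in \eqref{e:encl} by
Theorem~\ref{t:norm}. Apply Proposition~\ref{p:discs} to the pairs $(A,B)$ and $(D,B^*)$.
\end{proof}

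\begin{rem}
(a) The weight $|t-\la|^{-1}$ satisfies the additional condition imposed in \cite{GLMPT}.
Proposition~\ref{p:discs} therefore remains true for that smaller class of weights, which
is the statement of \cite[Proposition~4.7]{GLMPT}.

(b) If $w/f^2$ stays away from $1$ at infinity, then $w<f^2$ already gives $w\le qf^2$ on
all of $\sigma_B(A)$ with some $q<1$. This is the mechanism of \cite[Lemma~3.1]{P23}.
It can fail for general weights: for $A=\operatorname{diag}(1,2,3,\dots)$, $B=I$,
$f(t)=1/t$ and $\la=i$ we have $\|f(A)B\|=1$ and $w<f^2$, but $w/f^2\to1$.
The constant term in \eqref{e:scalar} takes care of this case.
\end{rem}

If $0\in\rho(A)$, the weight $f(t)=|t|^{-1}$ gives the enclosure that is applied to
$J$-frame operators in \cite[Section~5]{GLMPT}:
\[
  \sigma(S)\setminus\R\subseteq\bigcup_{t\in\sigma_B(A)}\cB_{|t|\,\|A^{-1}B\|}(t).
\]

% ===================================================================
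\section{Application to diagonally dominant matrices}\label{s:rel}
% ===================================================================

\noindent
The identity \eqref{e:key} does not require $B$ to be bounded. We thus recover the extension
of \eqref{e:encl} announced in \cite[Remark~4.4\,(a)]{GLMPT} and proved in
\cite[Theorem~4.1]{P23}, now with the bound \eqref{e:new}. The only further tool is the
Kato--Rellich theorem \cite[Theorem~V.4.3]{K95}: if $H_0$ is self-adjoint and $W$ is
symmetric with $H_0$-bound less than one, then $H_0+W$ is self-adjoint on $\dom H_0$.

\begin{cor}
Let $S$ be as in \eqref{e:S}, but with $B$ possibly unbounded. Assume that
$\dom D\subseteq\dom B$ and $\dom A\subseteq\dom B^*$, and that the $D$-bound of $B$ and
the $A$-bound of $B^*$ are less than one. Let $\la\in\C\setminus\R$, and let $\tau$ be
either of the numbers $\|B^*(A-\la)^{-1}\|$ and $\|B(D-\la)^{-1}\|$. If $\tau<1$, then
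$\la\in\rho(S)$ and \eqref{e:new} holds.
\end{cor}

\begin{proof}
Since $B^*$ is densely defined, $B$ is closable. Replacing $B$ by its closure changes
neither $S$ nor $\tau$ and makes the hypotheses symmetric in $\cH_+$ and $\cH_-$.
So we may assume that $\tau=\|B^*(A-\la)^{-1}\|$.

The bounded operator $T=\bigl(B^*(A-\ol\la)^{-1}\bigr)^*$ extends $(A-\la)^{-1}B$.
It has norm $\tau$, because $T^*U=B^*(A-\la)^{-1}$. With this $T$, the identity
\eqref{e:key} holds on $\dom S$ as before. By assumption there are $a\ge0$ and
$b\in[0,1)$ such that
\[
  \|By\|^2+\|B^*x\|^2\le a\bigl(\|x\|^2+\|y\|^2\bigr)+b\bigl(\|Ax\|^2+\|Dy\|^2\bigr),
  \qquad x\in\dom A,\ y\in\dom D.
\]
By the Kato--Rellich theorem,
$\left[\begin{smallmatrix}A&B\\ B^*&-D\end{smallmatrix}\right]$ is self-adjoint on
$\dom S$. The operator $H$ differs from it by a bounded self-adjoint operator, and so it is
self-adjoint too. Lemma~\ref{l:neumann} now applies to \eqref{e:key} as in the proof of
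Theorem~\ref{t:norm}.
\end{proof}

\end{document}
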